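\documentclass[a4paper,12pt]{article}

\usepackage[intlimits]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\pr}{\partial}
\newcommand{\dom}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}

\title{H\"older stability in the inverse problem\\ for the porous medium equation\\ with nonnegative data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that boundary measurements of nonnegative solutions of $\epsilon\pr_t u-\nabla\cdot(\gamma\nabla u^m)+\lambda u^q=0$, with $m>1$ and $0<q<m$, determine the three coefficient functions with H\"older stability, in dimension three or higher. The observation time is arbitrary. The coefficients range over an infinite dimensional class defined by a $C^4$ bound, a setting in which the Calder\'on problem is only logarithmically stable. One of the two media being compared must satisfy a focusing condition on $\epsilon$ and $\gamma$. We verify it for an explicit class which contains, on every domain, a $C^2$ neighborhood of the constants. The proof uses rapidly growing boundary data to hold a small vacuum region in place at a prescribed interior point, where it acts as a probe.
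\end{abstract}

\section{Introduction}

Let $\dom\subset\R^n$, $n\geq3$, be a bounded connected open set with smooth boundary, and fix $T>0$. We study the problem
\begin{equation}\label{eq}
\left\{\begin{array}{l}\epsilon(x)\pr_t u-\nabla\cdot(\gamma(x)\nabla u^m)+\lambda(x)u^q=0\quad\text{in }Q_T=(0,T)\times\dom,\\[5pt]
u(0,x)=0,\quad u|_{(0,T)\times\pr\dom}=\phi,\quad u\geq0,\end{array}\right.
\end{equation}
with known exponents
\begin{equation}
m>1,\qquad 0<q<m.
\end{equation}
We write $p=1/m$ and $\bar q=\max(1,q)$. A \emph{medium} is a triple $\epsilon,\gamma,\lambda\in C^\infty(\overline\dom)$ with $\epsilon,\gamma>0$ and $\lambda\geq0$. For $M\geq4$, let $\mathcal A_M$ be the set of media for which $\epsilon,\gamma\geq1/M$ and the three $C^4(\overline\dom)$ norms are at most $M$.

In the standard interpretation (see \cite{V}), $u$ is the density of a gas, $\epsilon$ is the porosity, $\gamma$ is the permeability, and $\lambda$ is an absorption rate. The constraint $u\geq0$ is part of the model. The equation degenerates on the vacuum set $\{u=0\}$.

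The inverse problem is to find the medium from the boundary flux produced by each $\phi$. It is a nonlinear relative of the problem of Calder\'on \cite{Ca}. Uniqueness was proved by C\^arstea, Ghosh and Nakamura \cite{CGN} for $\lambda=0$ and $T=\infty$, and by C\^arstea, Ghosh and Uhlmann \cite{CGU} for finite $T$ and $m^{-1}<q<\sqrt m$. The latter paper, which is our starting point, also treats partial data when $\gamma=1$. There are uniqueness theorems for nonlocal versions of \eqref{eq} in \cite{Li}, \cite{LZ}, and for doubly nonlinear equations in \cite{CG}. The arguments of \cite{CGN}, \cite{CGU} expand the response to large data and then appeal to the linear theory, in particular to \cite{SU}. Uniqueness in that theory has since advanced as far as smooth anisotropic conductivities with local data \cite{O}.

Stability is a different matter. Under a bound on finitely many derivatives, the conductivity in Calder\'on's problem depends on the data with a logarithmic modulus of continuity \cite{Al}, and the exponential instability discovered by Mandache shows that no H\"older estimate is possible \cite{Ma}, \cite{KRS}. See \cite{ChK}, \cite{Ve} for logarithmic estimates and instability in parabolic problems. H\"older or Lipschitz estimates are known for finite dimensional families of coefficients \cite{AV}, \cite{C}, for nonlinear terms which do not depend on $x$ \cite{CyK}, and when the solution is also measured in the interior \cite{IY}.

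A reduction to the Calder\'on problem therefore cannot give more than a logarithmic estimate for \eqref{eq}. This leaves open whether the nonlinear measurements are really as poor as the linear ones. We show that they are not: on an infinite dimensional class of media, all three coefficients are determined throughout $\dom$ with H\"older stability. To our knowledge no estimate of this type was known for \eqref{eq}.

\subsection{Solutions and measurements}

An \emph{input} is a function $\phi\geq0$ on $[0,T]\times\pr\dom$ such that $\phi(0,\cdot)=0$ and $\phi^m$ is Lipschitz. Its size is $[\phi]=1+\|\phi^m\|_{C^{0,1}}$.

\begin{dfn}\label{def-sol}
A weak solution of \eqref{eq} is a nonnegative $u\in L^\infty(Q_T)$, weakly continuous in $t$ with $u(0)=0$, such that $u^m\in L^2((0,T);H^1(\dom))$ has trace $\phi^m$ and the equation holds in the sense of distributions.
\end{dfn}

Each input gives a unique weak solution (see section \ref{forward}). We record the Dirichlet-to-Neumann map through the cumulative flux $\int_0^t\int_{\pr\dom}g\,\gamma\pr_\nu u^m$, which is defined by
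\begin{equation}\label{J-def}
J(\phi;t,g)=\int_\dom\epsilon u(t)\psi\dd x+\int_0^t\int_\dom\left(\gamma\nabla u^m\cdot\nabla\psi+\lambda u^q\psi\right)\dd x\dd t'.
\end{equation}
Here $\psi\in H^1(\dom)$ is any extension of $g$. Fix any $N\geq1$. The distance between the measurements of two media $(\epsilon_j,\gamma_j,\lambda_j)$, $j=1,2$, is
\begin{equation}\label{delta}
\delta=\sup\left\{[\phi]^{-N}|J_1(\phi;t,g)-J_2(\phi;t,g)|\right\},
\end{equation}
the supremum being over all inputs $\phi$, all $t\in[0,T]$, and all $g$ with $\|g\|_{C^2(\pr\dom)}\leq1$. It is finite by \eqref{moment} below. For $N=1$ it is a relative error, and increasing $N$ only weakens the information that it carries.

\subsection{Main results}

When $\lambda=0$, the equation has the separable solutions
\begin{equation}\label{separable}
u(t,x)=\big((m-1)(t_*-t)\big)^{-\frac1{m-1}}v(x)^p,
\end{equation}
where the \emph{profile} $v\geq0$ satisfies
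\begin{equation}\label{profile}
\nabla\cdot(\gamma\nabla v)=\epsilon v^p\quad\text{in }\dom.
\end{equation}
As $p<1$, a profile may vanish on an open set. Our hypothesis is that this set can be made small and can be placed anywhere.

\begin{dfn}\label{def-foc}
A medium is $M$-focusing if, whenever $0<r\leq1/M$ and $x_0\in\dom$ satisfy $\dist(x_0,\pr\dom)\geq Mr$, there is a profile $v$ with zero set $K$ such that
\begin{enumerate}
\item[(i)] $\|v\|_{C^1(\overline\dom)}\leq M$, and $v\geq r^M$ on $\pr\dom$;
\item[(ii)] $B(x_0,r/2)\subset K\subset B(x_0,2r)$;
\item[(iii)] $\int_{\dom\setminus K}v^{p-1}\varphi^2\leq M\int_\dom|\nabla\varphi|^2$ for all $\varphi\in H^1_0(\dom)$ which vanish a.e.\ on $K$.
\end{enumerate}
\end{dfn}

This condition does not involve $\lambda$, and it becomes weaker as $M$ grows.

\begin{thm}\label{thm-main}
There exist $C,\theta>0$, depending only on $\dom,T,m,q,N,M$, with the following property. If two media belong to $\mathcal A_M$ and the first is $M$-focusing, then
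\begin{equation}\label{main}
\|\epsilon_1-\epsilon_2\|_{L^\infty(\dom)}+\|\gamma_1-\gamma_2\|_{L^\infty(\dom)}+\|\lambda_1-\lambda_2\|_{L^\infty(\dom)}\leq C\delta^\theta.
\end{equation}
\end{thm}

The second medium is an arbitrary element of $\mathcal A_M$. Our other result is an explicit criterion for the first one.

\begin{thm}\label{thm-foc}
Let $R=\operatorname{diam}\dom$, $b=\epsilon\gamma^{-(1+p)/2}$, and $\omega=\gamma^{-1/2}\Delta\gamma^{1/2}$. There is $\eta=\eta(n,m)>0$ such that every medium in $\mathcal A_M$ with
\begin{equation}\label{criterion}
\left|\frac{b(x)}{b(x')}-1\right|\leq\eta\frac{|x-x'|}{R},\qquad|\omega(x)|\leq\frac\eta{R^2},\qquad x,x'\in\dom,
\end{equation}
is $M'$-focusing, where $M'\geq M$ depends only on $\dom,m,M$. Consequently \eqref{main} holds for any two media in $\mathcal A_M$, one of which satisfies \eqref{criterion}.
\end{thm}

On any domain, \eqref{criterion} holds for all $(\epsilon,\gamma)$ in a $C^2$ neighborhood of any pair of positive constants. An arbitrary medium satisfies it on all sufficiently small subdomains. It also allows arbitrarily high contrast, since it holds near $\gamma=w^2$, $\epsilon=w^{1+p}$ for every positive harmonic $w\in C^\infty(\overline\dom)$.

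Theorem \ref{thm-main} is proved in section \ref{inverse}. We drive the boundary as in \eqref{separable}, stopping shortly before $t_*$. Since the solution starts from zero, it lags behind \eqref{separable}. Most of the missing mass is soon supplied through the boundary, but a deficit comparable to the capacity of $K$ stays trapped near $x_0$. Its moments against $\gamma$-harmonic functions can be computed from the measurements. It settles at a rate which is a power of the boundary amplitude, and this is the source of the H\"older estimate. We have no description of the vacuum set in the second medium, but we show that the measurements force its deficit to concentrate as well. This gives interior values of $\gamma$-harmonic functions, and hence $\gamma$. The same input, applied at the end of another experiment, then reads the interior state left by that experiment (Proposition \ref{prop-read}). This gives $\epsilon$ and $\lambda$. Theorem \ref{thm-foc} is proved in section \ref{focusing}.

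Several ingredients come from earlier work. The solutions \eqref{separable} are the localized blow-up regimes of \cite{SGKM}, \cite{GH}, and \eqref{profile} is the equation of Alt and Phillips \cite{AP}. Large data and time integrals of $u^m$ are used in \cite{CGN}, \cite{CGU}, and separable solutions in \cite{CG}. A linear Dirichlet problem on the complement of a contact set is used in \cite{CLLOZ} for an inverse obstacle problem. Obtaining interior data from a small localized perturbation is a basic idea of hybrid imaging \cite{ABCTF}. There the perturbation is produced by a second physical field, whereas here it is produced by the equation itself. Section \ref{sec-gamma} is a quantitative form of the Poisson embedding argument of \cite{LLS}.

We close with the limitations of the result. We do not know whether the focusing hypothesis can be removed. The proof uses the whole boundary, and it needs $n\geq3$, in particular for the Hardy inequality (iii). The inputs that it uses grow like a power of $1/\delta$. The exponent $\theta$ is small, and we have not tried to optimize it.

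\section{The forward problem}\label{forward}

For a given medium put $L=\nabla\cdot(\gamma\nabla\,\cdot\,)$ and $\E(\varphi,\psi)=\int_\dom\gamma\nabla\varphi\cdot\nabla\psi$. Let $G$ be the inverse of $-L$ with zero Dirichlet data. Let $W_g$ be the solution of $LW_g=0$ with boundary value $g$, and let $\Lambda_\gamma g=\gamma\pr_\nu W_g$. Uniformly on $\mathcal A_M$ we have $\|G\varphi\|_{C^1}\leq C\|\varphi\|_{L^\infty}$ and $\|W_g\|_{C^1}\leq C\|g\|_{C^2}$. Integrals with no stated domain are over $\dom$.

The positive constants $C,c,\theta$ depend only on $\dom,T,m,q,N,M$, and may change from line to line. In proving Theorem \ref{thm-main} we may assume that $\delta$ is small. We may also replace it by any larger number, so we assume $\delta>0$. We write $A\simeq B$ if $|A-B|\leq C\delta^\theta$, uniformly when $A$ and $B$ are functions.

\subsection{Existence and comparison}

Weak solutions are obtained by the usual approximation with strictly positive solutions. See \cite[Chapter 5]{V} and \cite[Section 2]{CGU}, where the value of $q>0$ plays no role in the construction. Subsolutions and supersolutions have the regularity of Definition \ref{def-sol} and arbitrary initial and boundary values. The next lemma is standard. It gives uniqueness and the bound $u\leq\sup\phi$.

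\begin{lem}\label{lem-comp}
If $u_1$ is a subsolution, $u_2$ is a supersolution, and $u_1\leq u_2$ on the parabolic boundary, then $u_1\leq u_2$.
\end{lem}
\begin{proof}
We recall the duality argument (cf.\ \cite[Chapter 6]{V}). Put $z=u_1-u_2$ and write $u_1^m-u_2^m=Az$, $\lambda(u_1^q-u_2^q)=Bz$, with $A,B\geq0$ and $A$ bounded. Take $0\leq\chi\in C_0^\infty(Q_T)$ and smooth $A'>0$, $B'\geq0$. Solve $\epsilon\pr_t\varphi+A'L\varphi-B'\varphi=-\chi$ with zero final and lateral data. Then $\varphi\geq0$ is bounded independently of $A',B'$. Multiplication by $\epsilon^{-1}L\varphi$ and Gronwall's inequality bound $\int_{Q_T}A'(L\varphi)^2$ independently of $A'$. Testing with $\varphi$ gives
\[
\int_{Q_T}z\chi\leq\int_{Q_T}z\big((A-A')L\varphi-(B-B')\varphi\big).
\]
Let first $\int_{Q_T}(A-A')^2/A'\to0$, and then $\int_{Q_T}|z||B-B'|\to0$.
\end{proof}

\subsection{Integral identities}

Taking $\psi=W_g$ in \eqref{J-def} gives
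\begin{equation}\label{moment}
J(\phi;t,g)=\int\epsilon u(t)W_g+\int_0^t\int_{\pr\dom}\phi^m\Lambda_\gamma g+\int_0^t\int\lambda u^qW_g.
\end{equation}
Integrating the equation in time and applying $G$ gives
\begin{equation}\label{potential}
G(\epsilon u(t))-G(\epsilon u(t'))=\int_{t'}^t\big(W_{\phi^m}-u^m-G(\lambda u^q)\big).
\end{equation}
As in \cite{CGN}, \cite{CGU}, large inputs determine $\Lambda_\gamma$.

\begin{lem}\label{lem-lin}
$\left|\int_{\pr\dom}F(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})g\right|\leq C\delta^\theta\|F\|_{C^{0,1}}\|g\|_{C^2}$.
\end{lem}
\begin{proof}
We may assume that $F\geq0$ and that both norms are at most one. For $\phi^m=h^mtF$, $h\geq1$, formula \eqref{moment} reads
\[
J(\phi;T,g)=\tfrac12T^2h^m\int_{\pr\dom}F\Lambda_\gamma g+O(h^{\bar q}).
\]
The quantity to be estimated is thus at most $C(\delta h^{mN}+h^{\bar q-m})$. Take $h=\delta^{-1/(2mN)}$.
\end{proof}

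The following lemma will be applied to differences of ordered solutions.

\begin{lem}\label{lem-test}
Let $I=[s',s'']$. Suppose that $\pr_s\zeta=L\Theta-\rho$ in $I\times\dom$, where $\zeta,\rho$ are bounded, $\zeta$ is weakly continuous in $s$, and $0\leq\Theta\in L^2(I;H^1_0(\dom))$. Let $0\leq\Phi\in C(I\times\overline\dom)\cap L^2(I;H^1(\dom))$ be Lipschitz in $s$, with $L\Phi\leq-\sigma$ for a bounded $\sigma\geq0$. Then
\begin{equation}
\int\zeta(s'')\Phi(s'')-\int\zeta(s')\Phi(s')\leq\int_I\int\big(\zeta\pr_s\Phi-\Theta\sigma-\rho\Phi\big).
\end{equation}
Equality holds if $L\Phi=-\sigma$ and $\Phi$ vanishes on $\pr\dom$.
\end{lem}
\begin{proof}
If $\Phi$ vanishes on $\pr\dom$, it is an admissible test function, and $\E(\Theta,\Phi)\geq\int\Theta\sigma$, with equality when $L\Phi=-\sigma$. In general, apply this case to $\Phi_k=\min(\Phi,kG1)$. It is a minimum of two supersolutions for $L$, so $L\Phi_k\leq-\sigma1_{\{\Phi<kG1\}}$. Let $k\to\infty$ and use dominated convergence.
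\end{proof}

\section{The inverse problem}\label{inverse}

In this section we prove Theorem \ref{thm-main}. Fix a small $r>0$ and a point $x_0$ with $\dist(x_0,\pr\dom)\geq Mr$, and put $\ell=\log(1/r)$. Let $f$ be the boundary value of the profile which Definition \ref{def-foc} provides for the first medium. In either medium, let $v$ be the solution of \eqref{profile} with this boundary value. It is obtained by minimizing a convex functional, belongs to $H^1(\dom)\cap C(\overline\dom)$, and satisfies $0\leq v\leq M$. We indicate the medium by an index $j$ only when necessary.

\subsection{Blow-up inputs and a time-integral transform}

Everything in this subsection holds in both media. Let $g_0=3M$ and $\mathcal G=\{g:\|g-g_0\|_{C^2(\pr\dom)}\leq M\}$. For $g\in\mathcal G$ and $s\geq0$ define
\begin{equation}
F_g(s,x)=f\min\left(1,\frac{(e^s-1)f}{2(g-f)}\right).
\end{equation}
This function is nondecreasing in $s$, has Lipschitz norm at most $C$, and equals $f$ for $s\geq s_0:=\log(9Mr^{-M})$. It is chosen so that
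\begin{equation}\label{lag}
f+\int_0^{s_0}e^s(f-F_g)\dd s=g.
\end{equation}

Given $t_0\in[0,3T/4]$ and $H\geq1$, we change variables by
\begin{equation}
t(s)=t_0+\frac{1-e^{(1-m)s}}{(m-1)H^{m-1}},\qquad u(t(s),x)=He^sU(s,x).
\end{equation}
The number $H$ will always be a negative power of $r$, so that $t(\infty)<T$. The equation becomes
\begin{equation}\label{eq-U}
\epsilon(\pr_sU+U)=LU^m-(He^s)^{q-m}\lambda U^q.
\end{equation}
A \emph{pulse} of length $s_*$ is the input which vanishes for $t\leq t_0$, is given by $\phi^m=(He^s)^mF_g$ for $0\leq s\leq s_*$, and is constant in time afterwards. It satisfies
\begin{equation}\label{size}
[\phi]\leq C(He^{s_*})^{2m}.
\end{equation}

Let $U^H$ solve \eqref{eq-U} with zero initial value and boundary value $F_g^p$. From now on $U$ denotes the solution of the same problem without the absorption term. By Lemma \ref{lem-comp},
\[
0\leq U^H\leq U\leq v^p.
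\]
Also $U^H$ is nondecreasing in $s$, because its forward translates are supersolutions of \eqref{eq-U} with larger data.

Extend $U$ by zero to $s<0$, and define
\begin{equation}
y_g(s)=\int_{-\infty}^se^{s'}(v-U^m)\dd s',\qquad\mu_g(s)=\epsilon e^s(v^p-U),\qquad a=\frac{v^{1-p}}\epsilon.
\end{equation}
Thus $\mu_g$ is the mass by which the solution lags behind the separable one. The equations for $U$ and $v$, and the inequalities $1-z\leq1-z^m\leq m(1-z)$ for $z\in[0,1]$, give
\begin{equation}\label{eq-y}
Ly_g=\mu_g,\qquad a\mu_g\leq\pr_sy_g\leq ma\mu_g,\qquad 0\leq\mu_g\leq Ce^s.
\end{equation}
By \eqref{lag}, the boundary value of $y_g$ is at most $g$, and equals $g$ for $s\geq s_0$. Hence
\begin{equation}\label{y-bounds}
0\leq y_g\leq\min(W_g,e^sv),\qquad Y_g:=W_g-y_g=G\mu_g\quad\text{for }s\geq s_0,
\end{equation}
where the first two inequalities hold for all $s$. For $s\geq s_0$, Lemma \ref{lem-test} applies with $\zeta=\mu_g$, $\Theta=\pr_sy_g$, $\rho=0$. In particular, for $g'\in\mathcal G$ the moment $\int W_{g'}\mu_g(s)$ is nonincreasing on $[s_0,\infty)$, and is at most $Ce^{s_0}$ there. We omit the index $g$ when $g=g_0$.

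Absorption has little effect on a strong pulse.

\begin{lem}\label{lem-abs}
For all $s\geq0$,
\[
\|U(s)-U^H(s)\|_{L^1(\dom)}\leq CH^{q-m},\qquad U^H(s)^m\geq v-Ce^{-s}-CH^{q-m}.
\]
\end{lem}
\begin{proof}
For the first estimate use Lemma \ref{lem-test} with $\zeta=\epsilon e^s(U-U^H)$ and $\Phi=1$, noting that $|\rho|\leq Ce^sH^{q-m}$. For the second, let $z=e^sv-\int_0^se^{s'}(U^H)^m\dd s'$. Then $z\leq g$ on $\pr\dom$ and $Lz\geq-Ce^sH^{q-m}$, so $z\leq C+Ce^sH^{q-m}$. Since $U^H$ is nondecreasing, $e^sU^H(s)^m\geq e^sv-z$.
\end{proof}

The next lemma says that if little of the deficit leaks through the boundary, then it sits where the functions $y_{g'}$ are small. It requires no information about the zero set of $v$.

\begin{lem}\label{lem-leak}
For $g,g'\in\mathcal G$ and $s\geq s_0$,
\[
\int y_{g'}(s)\mu_g(s)\leq4M\left(\int\mu_g(s)-\int\mu_g((2m+1)s)\right)+Ce^{s_0-s}.
\]
\end{lem}
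\begin{proof}
Apply Lemma \ref{lem-test} on $[s,(2m+1)s]$ to $\zeta=\mu_g$, with
\[
\Phi(s')=4M-y_{g'}\left(s-\frac{s'-s}m\right),\qquad\sigma=-L\Phi.
\]
By \eqref{eq-y} we have $\pr_{s'}\Phi\leq a\sigma$ and $\Theta\geq a\zeta$. So $\int\zeta\Phi$ is nonincreasing. At the right endpoint, $\Phi=4M-y_{g'}(-s)\geq4M-Me^{-s}$.
\end{proof}

\subsection{Asymptotics in the focusing medium}

Here we work in the first medium. Let $X$ be the space of functions in $H^1_0(\dom)$ which vanish a.e.\ on $K$. For $g\in C^2(\pr\dom)$, let $Z_g$ have the least energy among the $H^1$ functions with trace $g$ which vanish a.e.\ on $K$. It depends linearly on $g$, and $0\leq Z_g\leq4M$ for $g\in\mathcal G$. Put
\begin{equation}
Q(g,g')=\E(W_g-Z_g,W_{g'}-Z_{g'}),\qquad\kappa=Q(1,1).
\end{equation}
The function $W_g-Z_g$ is $\E$-orthogonal to $X$. It therefore has the least energy among the functions in $H^1_0(\dom)$ which equal $W_g$ on $K$. Comparing it with $\chi W_g$, where $\chi$ is a cutoff equal to one on $B(x_0,2r)$ and supported in $B(x_0,3r)$, we get the upper bounds in
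\begin{equation}\label{cap}
cr^{n-2}\leq\kappa\leq Cr^{n-2},\qquad Q\big(g-W_g(x_0),g-W_g(x_0)\big)\leq Cr^n\quad(g\in\mathcal G).
\end{equation}
The lower bound follows from Sobolev's inequality and $B(x_0,r/2)\subset K$.

\begin{lem}\label{lem-conv}
In the first medium, for $g,g'\in\mathcal G$ and $s\geq s_0+1$,
\[
0\leq\int W_{g'}\mu_g(s)-Q(g,g')\leq r^{-C}e^{-cs}.
\]
\end{lem}
\begin{proof}
Both $y_g$ and $\mu_g$ vanish on $K$. For $s\geq s_0$ we thus have $w:=Z_g-y_g\in X$, and $Y_g=(W_g-Z_g)+w$ is an orthogonal decomposition. By (iii),
\[
\E(w,w)=\E(w,Y_g)=\int w\mu_g\leq C\E(w,w)^{1/2}\left(\int a\mu_g^2\right)^{1/2}.
\]
As $\pr_sy_g\in X$ for almost every $s\geq s_0$, it follows that
\[
\frac{\dd}{\dd s}\E(w,w)=-2\E(Y_g,\pr_sy_g)=-2\int\mu_g\pr_sy_g\leq-2\int a\mu_g^2\leq-c\,\E(w,w).
\]
At $s=s_0$ we have $\E(w,w)\leq Ce^{s_0}$. So $\E(w,w)\leq r^{-C}e^{-cs}$, and then also
\begin{equation}\label{dissipation}
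\int_{s-1}^s\int a\mu_g^2\leq r^{-C}e^{-cs}.
\end{equation}

Next, $\int(W_{g'}-Z_{g'})\mu_g=\E(W_{g'}-Z_{g'},Y_g)=Q(g,g')$. The quantity in the statement therefore equals $\int Z_{g'}\mu_g\geq0$. We have
\[
Z_{g'}\leq4Mr^{-M}v+(Z_{g'}-4Mr^{-M}v)_+,
\]
and by (i) the last term lies in $X$ and has energy at most $r^{-C}$. By (iii), $\int_{\dom\setminus K}Z_{g'}^2/a\leq r^{-C}$. The Cauchy--Schwarz inequality and \eqref{dissipation} now bound the mean of $\int Z_{g'}\mu_g$ over $[s-1,s]$ by $r^{-C}e^{-cs}$. This suffices, because the quantity is nonincreasing.
\end{proof}

\subsection{Concentration in both media}

We first show that the measurements control the moments of the deficit.

\begin{lem}\label{lem-data}
For each $k\geq1$ there is $k'$ such that, if $\delta\leq r^{k'}$, then
\[
\left|\int W^1_{g'}\mu^1_g(s)-\int W^2_{g'}\mu^2_g(s)\right|\leq Cr^n,\qquad g,g'\in\mathcal G,\quad s_0\leq s\leq k\ell.
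\]
\end{lem}
\begin{proof}
Let $I(s)=\int\epsilon U(s)W_{g'}$ and $s_*=s_0+(k+n)\ell$. In each medium,
\begin{equation}\label{mu-I}
\int W_{g'}\mu_g(s)=e^s\big(I(s_*)-I(s)\big)+e^{s-s_*}\int W_{g'}\mu_g(s_*),
\end{equation}
and the last term is $O(r^n)$ for $s\leq k\ell$. Apply the pulse of length $s_*$ with $t_0=0$, and divide \eqref{moment} at the time $t(s)$ by $He^s$. By Lemma \ref{lem-abs}, for $0\leq s\leq s_*$,
\[
\frac{J(\phi;t(s),g')}{He^s}=I(s)+\int_0^se^{s'-s}\int_{\pr\dom}F_g(s')\Lambda_\gamma g'\dd s'+O(H^{q-m}).
\]
Lemma \ref{lem-lin} and \eqref{size} give
\[
|I_1(s)-I_2(s)|\leq C\big(H^{q-m}+\delta^\theta+\delta(He^{s_*})^{2mN}\big).
\]
Choose $H$ so that $H^{q-m}=r^{k+n}$. For large $k'$ the right hand side is at most $Cr^{k+n}$, and we conclude by \eqref{mu-I}.
\end{proof}

\begin{prop}\label{prop-conc}
There is $k_0$ with the following property. For each $k\geq k_0$ there is $k'$ such that, if $\delta\leq r^{k'}$, then for $j=1,2$, $k_0\ell\leq s\leq k\ell$, and $g\in C^2(\pr\dom)$,
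\begin{equation}\label{conc}
\int\mu^j(s)=g_0\kappa+O(r^n),\qquad\int\big(W^j_g-W^1_g(x_0)\big)^2\mu^j(s)\leq Cr^n\|g\|_{C^2}^2.
\end{equation}
\end{prop}
\begin{proof}
Choose $k_0$ so that $e^{s_0-s}$ and the bound in Lemma \ref{lem-conv} are at most $r^n$ for $s\geq k_0\ell$. Use Lemma \ref{lem-data} with $(2m+1)k$ in place of $k$. In both media we obtain
\begin{equation}\label{both}
\int W_{g'}\mu_g(s)=Q(g,g')+O(r^n),\qquad k_0\ell\leq s\leq(2m+1)k\ell,
\end{equation}
for $g,g'\in\mathcal G$, where $Q$ is always the form of the first medium. Taking $g=g'=g_0$ proves the first assertion. Taking $g'=g_0$ shows that $\int\mu_g$ varies by $O(r^n)$ on this interval. So Lemma \ref{lem-leak} gives, in both media,
\begin{equation}\label{defect}
\int y_{g'}(s)\mu_g(s)\leq Cr^n,\qquad g,g'\in\mathcal G,\quad k_0\ell\leq s\leq k\ell.
\end{equation}

After scaling $g$ and adding a constant, it is enough to prove the second assertion for $g\in\mathcal G$. Let $\alpha=W_g^1(x_0)/g_0$. In the medium $j$, put $\Xi=Y_g-\alpha Y=G(\mu_g-\alpha\mu)$. By \eqref{defect}, \eqref{both} and \eqref{cap},
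\begin{multline*}
\E(\Xi,\Xi)=\int\Xi\,(\mu_g-\alpha\mu)=\int(W_g-\alpha g_0)(\mu_g-\alpha\mu)+O(r^n)\\
=Q(g-\alpha g_0,g-\alpha g_0)+O(r^n)\leq Cr^n.
\end{multline*}
Since $-LY=\mu$ and $0\leq Y\leq g_0$, completing a square gives
\[
\frac1{1+g_0}\int\Xi^2\mu\leq\E\left(Y,\frac{\Xi^2}{1+Y}\right)\leq\E(\Xi,\Xi).
\]
Finally, $W_g-\alpha g_0=\Xi+y_g-\alpha y$. The functions $y_g$ and $y$ are bounded and nonnegative, so \eqref{defect} controls their contribution.
\end{proof}

\subsection{Recovery of $\gamma$}\label{sec-gamma}

\begin{lem}\label{lem-runge}
There are $g_1,\ldots,g_D\in C^\infty(\pr\dom)$, among them the restrictions of $x_1,\ldots,x_n$ and $|x|^2$, such that for every medium in $\mathcal A_M$ the map $\bW=(W_{g_1},\ldots,W_{g_D})$ has the following properties.
\begin{enumerate}
\item[(a)] $\|\bW\|_{C^4}\leq C$, and $|\bW(x)-\bW(x')|\geq c|x-x'|$ on $\overline\dom$.
\item[(b)] If $x\in\overline\dom$, $\xi\in\R^n$, and $S$ is a symmetric matrix with $\operatorname{tr}S+\nabla\log\gamma(x)\cdot\xi=0$, then some linear combination of the $W_{g_i}$, with coefficients bounded by $C(|\xi|+|S|)$, has gradient $\xi$ and Hessian $S$ at $x$.
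\end{enumerate}
\end{lem}
\begin{proof}
Fix $\gamma$ in the $C^3$ closure of the class, and extend it to a positive function on a ball containing $\overline\dom$. Perturbing harmonic polynomials on a small ball about $x$ produces local solutions whose derivatives at $x$ span the hyperplane in (b). By the Runge approximation theorem \cite{Lax}, a solution on one small ball, or on two with disjoint closures, is a $C^2_{loc}$ limit of solutions on the large ball. Solutions on $\overline\dom$ therefore separate points and span the hyperplanes in (b). By approximation we may take their boundary values to be smooth.

By compactness of $\overline\dom$, finitely many of them satisfy (b) and define an injective immersion. These properties persist, with uniform constants, under small $C^3$ perturbations of $\gamma$. The closure of the class is compact in $C^3$, so one finite family serves for all $\gamma$. The $C^4$ bound is a Schauder estimate.
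\end{proof}

Use Proposition \ref{prop-conc} with $k=k_0$ and $r=\delta^{1/k'}$. By \eqref{cap} and \eqref{conc}, the mean of $|\bW_2-\bW_1(x_0)|^2$ with respect to $\mu^2(k_0\ell)$ is at most $Cr^2$. Every point of $\overline\dom$ is within $Cr$ of an admissible $x_0$. Thus for each $x\in\overline\dom$ there is $x'\in\overline\dom$ with
\begin{equation}\label{images}
|\bW_2(x')-\bW_1(x)|\leq Cr.
\end{equation}

Extend $\bW_2$ to $\R^n$ with a $C^4$ bound. By (a) it embeds a neighborhood of $\overline\dom$ of fixed size. The nearest point projection onto the image, followed by $\bW_2^{-1}$, is a map $\pi$ defined on a $c$-neighborhood of $\bW_2(\overline\dom)$ and bounded in $C^3$. Let $\Psi=\pi\circ\bW_1$. Then $\|\Psi\|_{C^3(\overline\dom)}\leq C$, $\Psi(x)\simeq x'$, and $\bW_2\circ\Psi\simeq\bW_1$. By interpolation the last relation also holds for derivatives of order at most two. Applying $\gamma_1^{-1}L_1$ to it, we find
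\[
(D\Psi D\Psi^T)(x):D^2\bW_2(x')+(\gamma_1^{-1}L_1\Psi)(x)\cdot\nabla\bW_2(x')\simeq0.
\]
By (b), the linear form on the left is close to a multiple of the one which defines the hyperplane. With $\alpha=|D\Psi|^2/n$ this means that
\begin{equation}\label{conformal}
D\Psi D\Psi^T\simeq\alpha I,\qquad(\gamma_1^{-1}L_1\Psi)(x)\simeq\alpha(x)\nabla\log\gamma_2(x').
\end{equation}
By (a) for $\bW_1$, the matrix $D\Psi$ is everywhere invertible. So $\det D\Psi$ has a fixed sign, and $|\det D\Psi|\simeq\alpha^{n/2}$.

Now let $x\in\pr\dom$ and $g=|\cdot-x|^2$. Since $W_g^1(x)=0$, \eqref{images} gives $W^2_g(x')\leq Cr$. By Harnack's inequality and Hopf's lemma, $W_g^2\geq c\dist(\cdot,\pr\dom)$. Hence $x'$ is within $Cr$ of a point $x''\in\pr\dom$, and $|x''-x|^2=W_g^2(x'')\leq Cr$. Therefore $\Psi\simeq\mathrm{id}$ on $\pr\dom$.

The divergence and the Jacobian determinant are null Lagrangians, so $\int\nabla\cdot\Psi\simeq n|\dom|$ and $\int\det D\Psi\simeq|\dom|$. It follows that $\int\alpha^{n/2}\simeq|\dom|$, and by H\"older's inequality $\int\alpha\leq|\dom|+C\delta^\theta$. Then
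\[
\int|D\Psi-I|^2=n\int\alpha-2\int\nabla\cdot\Psi+n|\dom|\leq C\delta^\theta.
\]
By interpolation, $\|\Psi-\mathrm{id}\|_{C^2}\simeq0$. The second relation in \eqref{conformal} becomes $\nabla\log\gamma_1\simeq\nabla\log\gamma_2$, so $\gamma_2\simeq c_1\gamma_1$ for a constant $c_1$. For a fixed nonconstant $g$, Dirichlet's principle gives $\int_{\pr\dom}g\Lambda_{\gamma_2}g\simeq c_1\int_{\pr\dom}g\Lambda_{\gamma_1}g$, and Lemma \ref{lem-lin} shows that $c_1\simeq1$. We have proved the first of the estimates
\begin{equation}\label{gamma}
\|\gamma_1-\gamma_2\|_{C^1}\simeq0,\qquad\bW_1\simeq\bW_2,\qquad\|G_1-G_2\|_{L^\infty\to L^\infty}\simeq0.
\end{equation}
The other two follow from it by subtracting the equations.

\subsection{Reading the interior state}

The measurements determine the solutions in the interior, in the following sense.

\begin{prop}\label{prop-read}
For any input $\phi$ and any $t\leq T/2$, the solutions in the two media satisfy
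\[
\|G_1(\epsilon_1u_1(t))-G_2(\epsilon_2u_2(t))\|_{L^\infty(\dom)}\leq C[\phi]\delta^\theta.
\]
\end{prop}
\begin{proof}
Let $r$ again be a small parameter with $\delta\leq r^{k'}$, where the constant $k'$ will be increased finitely many times. We first consider an input $\phi_0$ on an interval $[0,t_0]$, $t_0\leq3T/4$, such that
\begin{equation}\label{phi0}
\phi_0(t_0,\cdot)=0,\qquad\phi_0\leq h,\qquad1\leq h\leq r^{-1},\qquad[\phi_0]\leq Cr^{-3}.
\end{equation}

\emph{Step 1: two experiments.} Put
\[
s_1=k_0\ell,\qquad s_2=s_1+(n+1)\ell,\qquad s_*=(2m+1)s_2,\qquad H=r^{-k_1},
\]
where $k_1$ is a large constant. The first experiment is the pulse of length $s_*$ which starts at $t_0$, with $g=g_0$. The second is $\phi_0$ followed by the same pulse. Call the solutions $u^0=He^sU^H$ and $u=He^s\tilde U$, and set
\[
\zeta=\epsilon(u-u^0),\quad\Theta=He^s\big(\tilde U^m-(U^H)^m\big),\quad\rho=(He^s)^{1-m}\lambda\big(u^q-(u^0)^q\big).
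\]
These functions are nonnegative and satisfy the hypotheses of Lemma \ref{lem-test} on $[0,s_*]$. We have $\zeta(0)=\epsilon u(t_0)$, so $\int\zeta(s)\leq Ch$ for all $s$.

The function $(v+(h/H)^m)^p$ is a supersolution of \eqref{eq-U}, so it bounds $\tilde U$. Therefore
\begin{equation}\label{Theta}
\epsilon^{-1}(U^H)^{m-1}\zeta\leq\Theta\leq\big(ma+C(h/H)^{m-1}\big)\zeta.
\end{equation}
Also $u^q-(u^0)^q\leq C(He^s)^{\bar q-1}(1+u-u^0)$, both for $q\leq1$ and for $q>1$. For large $k_1$ this gives
\begin{equation}\label{rho}
\int_0^{s_*}\int\rho\leq ChH^{\bar q-m}\leq Chr^n.
\end{equation}

\emph{Step 2: the mass which remains.} We claim that in both media
\begin{equation}\label{sandwich}
\int\zeta(0)Y(s_1+ms_*)-Chr^n\leq g_0\int\zeta(s_*)\leq\int\zeta(0)Y(s_1)+Chr^n.
\end{equation}
For the lower bound, use the equality case of Lemma \ref{lem-test} on $[0,s_*]$, with $\Phi(s)=Y(s_1+m(s_*-s))\leq g_0$ and $\sigma=-L\Phi$. By \eqref{eq-y}, $\pr_s\Phi\geq ma\sigma$ and $\sigma\leq Ce^{s_1+ms_*}$. So by \eqref{Theta}
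\[
\int_0^{s_*}\int(\zeta\pr_s\Phi-\Theta\sigma)\geq-Ch\,s_*e^{s_1+ms_*}(h/H)^{m-1}\geq-Chr^n
\]
if $k_1$ is large. Together with \eqref{rho} this proves the lower bound.

For the upper bound, let $s\in[s_2,s_*]$ and $\hat s=s_1-(s-s_2)/(2m)$, and take
\[
\Phi(s)=g_0-\max\big(y(\hat s),r^n\big),\qquad\sigma(s)=\mu(\hat s)1_{\{y(\hat s)>r^n\}}.
\]
Then $L\Phi\leq-\sigma$ and $\pr_s\Phi\leq a\sigma/2$. Where $\sigma\neq0$, \eqref{y-bounds} gives $v\geq r^ne^{-s_1}=r^{-1}e^{-s_2}$. At such points Lemma \ref{lem-abs} shows that $(U^H)^m\geq v/2$, provided $r$ is small and $k_1$ is large, and so $\Theta\geq a\zeta/2$. By Lemma \ref{lem-test}, $\int\zeta\Phi$ is nonincreasing on $[s_2,s_*]$. At $s=s_*$ we have $\hat s=-(n+1)\ell$ and $y(\hat s)\leq Mr^{n+1}\leq r^n$. Hence
\[
(g_0-r^n)\int\zeta(s_*)\leq\int\zeta(s_2)Y(s_1)\leq\int\zeta(0)Y(s_1).
\]
The last inequality is Lemma \ref{lem-test} on $[0,s_2]$ with the fixed test function $Y(s_1)$. This proves \eqref{sandwich}.

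\emph{Step 3: comparison of the media.} Let $s$ be $s_1$ or $s_1+ms_*$. If $k'$ is large, then \eqref{conc}, \eqref{gamma} and Lemma \ref{lem-runge}(a) give $\int|x-x_0|^2\mu^j(s)\leq Cr^n$ for $j=1,2$. Thus $\int|x-x_0|\mu^j(s)\leq Cr^{n-1}$. As $\|G\zeta(0)\|_{C^1}\leq Ch$, in both media
\[
\int\zeta(0)Y(s)=\int\mu(s)\,G\zeta(0)=g_0\kappa\,(G\zeta(0))(x_0)+O(hr^{n-1}).
\]
By \eqref{sandwich},
\begin{equation}\label{readout}
\int\zeta(s_*)-\int\zeta(0)=\kappa\,G(\epsilon u(t_0))(x_0)-\int\epsilon u(t_0)+O(hr^{n-1}).
\end{equation}
By \eqref{moment} with $g=1$ and \eqref{rho}, the left hand side equals, up to $O(hr^n)$, the difference between the total fluxes of the two experiments during $[t_0,t(s_*)]$. Both inputs have size at most $r^{-C}$. For large $k'$, the left hand side is therefore the same in the two media up to $O(hr^{n-1})$. Writing
\[
D=G_1(\epsilon_1u_1(t_0))-G_2(\epsilon_2u_2(t_0)),\qquad D_0=\int\big(\epsilon_1u_1(t_0)-\epsilon_2u_2(t_0)\big),
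\]
we obtain
\begin{equation}\label{DD}
|\kappa D(x_0)-D_0|\leq Chr^{n-1}.
\end{equation}
In particular $|D_0|\leq Chr^{n-2}$. The conditions \eqref{phi0} remain true if $r$ is replaced by $r^2$. After doubling $k'$ we thus have $|D_0|\leq Chr^{2(n-2)}\leq Chr^{n-1}$. Now \eqref{DD} and \eqref{cap} give $|D(x_0)|\leq Chr$. This also holds within $Mr$ of $\pr\dom$, where $D$ vanishes, since $\|D\|_{C^1}\leq Ch$. So
\begin{equation}\label{D}
\|D\|_{L^\infty(\dom)}\leq Chr.
\end{equation}

\emph{Step 4: general inputs.} Take $r=\delta^{1/k'}$. If $[\phi]>1/r$, both terms in the proposition are at most $C[\phi]^p\leq C[\phi]r^{1-p}$. Otherwise let $\phi_0=\phi$ on $[0,t]$, and let $\phi_0^m$ decrease linearly to zero on $[t,t_0]$, where $t_0=t+r^2$. Then \eqref{phi0} holds with $h=[\phi]^p$. By \eqref{potential}, $G(\epsilon u)$ changes by at most $C[\phi]r^2$ between $t$ and $t_0$. The proposition follows from \eqref{D}.
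\end{proof}

\subsection{Recovery of $\epsilon$ and $\lambda$}

For $h\geq1$ take $\phi^m=h^m\min(1,8t/T)$. By Lemma \ref{lem-comp}, the function $d=1-u/h$ has values in $[0,1]$ and is nonincreasing in time. For $T/8\leq t'<t$, identity \eqref{potential} reads
\begin{equation}\label{eq-d}
\int_{t'}^t\big(1-(1-d)^m\big)=h^{1-m}G\big(\epsilon(d(t')-d(t))\big)+h^{q-m}G\left(\lambda\int_{t'}^t(1-d)^q\right).
\end{equation}
Since $1-(1-d)^m\geq d$, it implies
\[
(t-t')\|d(t)\|_{L^\infty}\leq Ch^{1-m}\|d(t')\|_{L^\infty}+Ch^{q-m}.
\]
Divide $[T/8,T/4]$ into $\lceil m/(m-1)\rceil$ equal intervals and iterate. We find $\|d(t)\|_{L^\infty}\leq Ch^{q-m}$ for $t\geq T/4$. Inserting this in \eqref{eq-d}, we see that the mean $\bar d$ of $d$ over $[T/4,T/2]$ satisfies
\[
m\bar d=h^{q-m}\big(G\lambda+O(h^{\bar q-m})\big).
\]
Averaging Proposition \ref{prop-read} over the same interval therefore gives
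\begin{multline}\label{last}
G_1\epsilon_1-G_2\epsilon_2-\frac{h^{q-m}}m\big(G_1(\epsilon_1G_1\lambda_1)-G_2(\epsilon_2G_2\lambda_2)\big)\\
=O(h^m\delta^\theta)+O(h^{q-m}h^{\bar q-m}).
\end{multline}

If $\|\varphi\|_{C^2}\leq C$ and $G_1\varphi\simeq0$, then $\varphi\simeq0$. Indeed $G_1\varphi$ is bounded in $C^3$, and we can interpolate.

Let $h$ be a small positive power of $1/\delta$. Then \eqref{last} and \eqref{gamma} give $G_1(\epsilon_1-\epsilon_2)\simeq0$, so $\epsilon_1\simeq\epsilon_2$. With this information, \eqref{last} implies for all $h\geq1$ that
\[
\big|G_1\big(\epsilon_1G_1(\lambda_1-\lambda_2)\big)\big|\leq C(h^{2m}\delta^\theta+h^{\bar q-m}).
\]
Again let $h$ be a sufficiently small power of $1/\delta$, and use the preceding observation twice. We get $\lambda_1\simeq\lambda_2$. Together with \eqref{gamma}, this proves Theorem \ref{thm-main}.

\section{Construction of focusing profiles}\label{focusing}

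In this section we prove Theorem \ref{thm-foc}. Take $x_0=0$. As we are free to enlarge $M'$, we may assume that $r$ and $r/\dist(0,\pr\dom)$ are small in terms of $\dom,m,M$. The substitution $V=b(0)^{-1/(1-p)}\gamma^{1/2}v$ turns \eqref{profile} into
\begin{equation}\label{eq-V}
\Delta V=bV^p+\omega V,
\end{equation}
where $b$ now stands for $b/b(0)$. Thus $|b-1|\leq\eta|x|/R$.

\subsection{The radial profile}

Let $\beta=2/(1-p)$, $\beta_*=\beta(\beta+n-2)$, and $A=\beta_*^{-1/(1-p)}$. Then $A|x|^\beta$ solves $\Delta V=V^p$, and a multiple $c_0|x|^\beta$ solves $\Delta V=V^p/2$. Comparison with its translates gives the usual nondegeneracy property: if $V\geq0$ and $\Delta V\geq V^p/2$ in $B(x_1,\varrho)$, then
\begin{equation}\label{nondeg}
V(x_1)>0\quad\Longrightarrow\quad\max_{\pr B(x_1,\varrho)}V\geq c_0\varrho^\beta.
\end{equation}

Solve $\Delta P=P^p$ in the unit ball with a small positive constant as boundary value. The solution is radial and nondecreasing, and it vanishes near the origin by \eqref{nondeg}. Continue it to $\R^n$ by the radial differential equation, and rescale it so that its zero set is the closed unit ball. Since $\varrho^{n-1}P'(\varrho)$ is nondecreasing,
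\begin{equation}\label{PP}
P\leq CP'\quad\text{on }[0,5].
\end{equation}
The function $\chi(t)=P(e^t)/(Ae^{\beta t})$ satisfies
\[
\chi''+(2\beta+n-2)\chi'=\beta_*(\chi^p-\chi).
\]
The energy $\chi'^2/2+\beta_*(\chi^2/2-\chi^{p+1}/(p+1))$ is zero at $t=0$ and decreases afterwards. For $t\geq1$ the trajectory thus stays in a compact subset of $\{\chi>0\}$, and it tends to the only equilibrium there. In other words,
\begin{equation}\label{P-infty}
P(x)/(A|x|^\beta)\to1\quad\text{as }|x|\to\infty.
\end{equation}
Put $P_r(x)=r^\beta P(x/r)$.

\subsection{A perturbation which is small at every scale}

We need a solution of \eqref{eq-V} which differs from $P_r$ by $o(r^\beta)$ on $B(0,6r)$. For this we leave the boundary value free and use a weighted right inverse, as in \cite{CHS}. Until $\eta$ has been chosen, constants depend only on $n$ and $m$.

Let $\mathcal L_0=\Delta-p\beta_*|x|^{-2}$ and $\nu_l=((l+n/2-1)^2+p\beta_*)^{1/2}$, $l=0,1,\ldots$. Choose $\alpha\in(0,1)$ so that $\nu_*=\beta+\alpha+n/2-1$ is different from all $\nu_l$. Put $t=\log|x|$. On spherical harmonics of degree $l$, the operator $|x|^{2-\beta-\alpha}\mathcal L_0|x|^{\beta+\alpha}$ equals $(\pr_t+\nu_*)^2-\nu_l^2$. This has a fundamental solution bounded by $Ce^{-c|t|}$, uniformly in $l$. Convolution gives a bounded right inverse on $L^\infty(\R;L^2(S^{n-1}))$. By interior elliptic estimates we obtain a linear right inverse $\mathcal S$ of $\mathcal L_0$ on $\R^n\setminus\{0\}$ such that
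\begin{equation}\label{S}
|E|\leq|x|^{\beta-2}(|x|/R)^\alpha\quad\Longrightarrow\quad|\mathcal SE|+|x||\nabla\mathcal SE|\leq C|x|^\beta(|x|/R)^\alpha.
\end{equation}

Let $R_0\geq6$ and $\dom'=\dom\setminus\overline{B(0,R_0r)}$. The function $P_r+z$ solves \eqref{eq-V} in $\dom'$ if $z=\mathcal S\mathcal N(z)$, where
\[
\mathcal N(z)=1_{\dom'}\big(b(P_r+z)^p-P_r^p+\omega(P_r+z)-p\beta_*|x|^{-2}z\big).
\]
Consider the functions with $|z|\leq\eta_1|x|^\beta(|x|/R)^\alpha$, with the corresponding weighted supremum norm. By \eqref{P-infty}, if $R_0$ is large in terms of $\eta_1$, then $P_r+z=A|x|^\beta(1+O(\eta_1))$ in $\dom'$. As $A^{p-1}=\beta_*$ and $|x|\leq R$ in $\dom$, condition \eqref{criterion} gives
\[
|\mathcal N(0)|\leq C\eta|x|^{\beta-2}(|x|/R)^\alpha,\qquad|\mathcal N(z)-\mathcal N(z')|\leq C(\eta+\eta_1)|x|^{-2}|z-z'|.
\]
Choose $\eta_1$ small, then $R_0$ large, and then $\eta$ much smaller than $\eta_1$. By \eqref{S}, $\mathcal S\mathcal N$ is a contraction of this set. Let $z$ be its fixed point. From here on constants may also depend on $\dom$ and $M$.

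Let $V_0=P_r+\chi_0(x/r)z$, where $0\leq\chi_0\leq1$ is smooth, vanishes on $B(0,R_0)$, and equals one outside $B(0,2R_0)$. Then $V_0\geq0$ is bounded in $C^1(\overline\dom)$. It solves \eqref{eq-V} up to an error $E$ which is supported in $\overline{B(0,2R_0r)}$ and satisfies $|E|\leq Cr^{\beta+\alpha-2}$. Let $v_0$ correspond to $V_0$ under our substitution, let $v$ be the profile with the boundary value of $v_0$, and let $V$ correspond to $v$. The nonlinearity in \eqref{profile} is increasing, so the maximum principle gives $|v-v_0|\leq CG|E|$. The kernel of $G$ is at most $C|x-x'|^{2-n}$, and hence
\begin{equation}\label{close}
|V-V_0|\leq Cr^{\beta+\alpha}\quad\text{in }\dom.
\end{equation}
For small $r$ it follows that
\begin{equation}\label{outer}
V\geq c|x|^\beta\quad\text{in }\overline\dom\setminus B(0,2r).
\end{equation}
Since $L(v-v_0)$ is bounded, $\|v\|_{C^1}\leq C$. This proves (i).

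The function $\hat V(x)=r^{-\beta}V(rx)$ satisfies $\Delta\hat V=\hat b\hat V^p+\hat\omega\hat V$ in $B(0,6)$, where $\hat b-1$ and $\hat\omega$ are $O(r)$ in $C^1$. By \eqref{close} and interior estimates, $\|\hat V-P\|_{C^1(B(0,5))}\to0$ as $r\to0$, uniformly in the medium and in $x_0$. In particular $\Delta\hat V\geq\hat V^p/2$. By \eqref{nondeg} with $\varrho=1/4$, the function $\hat V$ vanishes on $B(0,3/4)$. Together with \eqref{outer}, this proves (ii).

\subsection{The Hardy inequality}

It remains to bound $V$ from below near its zero set. We adapt the directional monotonicity argument for the obstacle problem (see \cite[Chapter 4]{PSU}). We claim that, for small $r$,
\begin{equation}\label{cone}
\pr_\xi\hat V(x_1)\geq0\quad\text{if}\quad\tfrac12\leq|x_1|\leq4,\quad|\xi|=1,\quad\xi\cdot x_1\geq\tfrac12|x_1|.
\end{equation}
This is clear if $\hat V(x_1)=0$. Otherwise let $\mathcal O=B(x_1,1/8)\cap\{\hat V>0\}$. By \eqref{PP} there is a constant $c_1>0$ such that $\pr_\xi P\geq c_1P$ on $B(x_1,1/8)$. Hence $\psi=\pr_\xi\hat V-c_1\hat V$ satisfies $\psi\geq-o(1)$ on this ball, and $\psi=0$ where $\hat V=0$.

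In $\mathcal O$ consider $\mathcal L=\Delta-(p\hat b\hat V^{p-1}+\hat\omega)$. For small $r$ the expression in parentheses is at least $\frac p2\hat V^{p-1}$. We have
\[
\mathcal L\pr_\xi\hat V=(\pr_\xi\hat b)\hat V^p+(\pr_\xi\hat\omega)\hat V=O(r)\hat V^p,\qquad\mathcal L\hat V=(1-p)\hat b\hat V^p,
\]
so $\mathcal L\psi\leq-c_2\hat V^p$. For $w=|x-x_1|^\beta$, Young's inequality gives
\[
\mathcal Lw\leq\beta_*w^p-\tfrac p2\hat V^{p-1}w\leq C_2\hat V^p.
\]
Thus $\mathcal L(\psi+c_2w/C_2)\leq0$ in $\mathcal O$. For small $r$ we also have $\psi+c_2w/C_2\geq0$ on $\pr\mathcal O$. The minimum principle gives $\psi(x_1)\geq0$, which proves \eqref{cone}.

Fix a unit vector $\xi$. By \eqref{cone} and \eqref{outer}, there is $\varrho_0\in[3/4,2)$ such that $\hat V(\varrho\xi)=0$ exactly when $\varrho\leq\varrho_0$. Let $\varrho_0<\varrho\leq3$, $d=\varrho-\varrho_0$, and $x_2=(\varrho-d/2)\xi$. By \eqref{nondeg} there is $x_3$ with $|x_3-x_2|=d/100$ and $\hat V(x_3)\geq cd^\beta$. Every point of the segment from $x_3$ to $\varrho\xi$, together with the direction of that segment, satisfies the conditions in \eqref{cone}. Consequently
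\[
\hat V(\varrho\xi)\geq c(\varrho-\varrho_0)^\beta.
\]

Since $\beta(1-p)=2$, on each ray we have $v^{p-1}\leq C(|x|-r\varrho_0)^{-2}$ for $r\varrho_0<|x|\leq3r$. By \eqref{outer}, $v^{p-1}\leq C|x|^{-2}$ for $|x|\geq3r$. Let $\varphi$ be as in (iii), extended by zero outside $\dom$. On almost every ray it is absolutely continuous away from the origin and vanishes for $|x|\leq r\varrho_0$. In the first region the radial weight $|x|^{n-1}$ is comparable to $r^{n-1}$, and we apply the one dimensional Hardy inequality on each ray. In the second we apply $\int_{\R^n}|x|^{-2}\varphi^2\leq C\int_{\R^n}|\nabla\varphi|^2$, which holds because $n\geq3$. This gives (iii), and Theorem \ref{thm-foc} is proved.

\begin{thebibliography}{99}

\bibitem{Al} G. Alessandrini, Stable determination of conductivity by boundary measurements, \emph{Appl. Anal.} 27 (1988), 153--172.

\bibitem{AV} G. Alessandrini and S. Vessella, Lipschitz stability for the inverse conductivity problem, \emph{Adv. in Appl. Math.} 35 (2005), 207--241.

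\bibitem{AP} H. W. Alt and D. Phillips, A free boundary problem for semilinear elliptic equations, \emph{J. Reine Angew. Math.} 368 (1986), 63--107.

\bibitem{ABCTF} H. Ammari, E. Bonnetier, Y. Capdeboscq, M. Tanter, and M. Fink, Electrical impedance tomography by elastic deformation, \emph{SIAM J. Appl. Math.} 68 (2008), 1557--1573.

\bibitem{CHS} L. Caffarelli, R. Hardt, and L. Simon, Minimal surfaces with isolated singularities, \emph{Manuscripta Math.} 48 (1984), 1--18.

\bibitem{Ca} A. P. Calder\'on, On an inverse boundary value problem, in \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Soc. Brasil. Mat., 1980, 65--73.

\bibitem{C} C. I. C\^arstea, H\"older stability from exact uniqueness for finite-dimensional analytic inverse problems, arXiv:2605.06354.

\bibitem{CG} C. I. C\^arstea and T. Ghosh, Inverse boundary value problems for certain doubly nonlinear parabolic and elliptic equations, arXiv:2603.08297.

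\bibitem{CGN} C. I. C\^arstea, T. Ghosh, and G. Nakamura, An inverse boundary value problem for the inhomogeneous porous medium equation, arXiv:2105.01368.

\bibitem{CGU} C. I. C\^arstea, T. Ghosh, and G. Uhlmann, An inverse problem for the porous medium equation with partial data and a possibly singular absorption term, arXiv:2108.12970.

\bibitem{CLLOZ} C. I. C\^arstea, M. Lassas, J. Lu, L. Oksanen, and Z. Zhao, An inverse free boundary problem, arXiv:2608.21153.

\bibitem{ChK} M. Choulli and Y. Kian, Logarithmic stability in determining the time-dependent zero order coefficient in a parabolic equation from a partial Dirichlet-to-Neumann map. Application to the determination of a nonlinear term, arXiv:1605.08672.

\bibitem{CyK} J. Choy and Y. Kian, Simultaneous stable determination of quasilinear terms for parabolic equations, arXiv:2412.06349.

\bibitem{GH} B. H. Gilding and M. A. Herrero, Localization and blow-up of thermal waves in nonlinear heat conduction with peaking, \emph{Math. Ann.} 282 (1988), 223--242.

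\bibitem{IY} O. Yu. Imanuvilov and M. Yamamoto, Lipschitz stability in inverse parabolic problems by the Carleman estimate, \emph{Inverse Problems} 14 (1998), 1229--1245.

\bibitem{KRS} H. Koch, A. R\"uland, and M. Salo, On instability mechanisms for inverse problems, \emph{Ars Inven. Anal.} (2021).

\bibitem{LLS} M. Lassas, T. Liimatainen, and M. Salo, The Poisson embedding approach to the Calder\'on problem, \emph{Math. Ann.} 377 (2020), 19--67.

\bibitem{Lax} P. D. Lax, A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations, \emph{Comm. Pure Appl. Math.} 9 (1956), 747--766.

\bibitem{Li} L. Li, An inverse problem for the fractional porous medium equation, arXiv:2111.14982.

\bibitem{LZ} Y.-H. Lin and P. Zimmermann, Unique determination of coefficients and kernel in nonlocal porous medium equations with absorption term, arXiv:2305.16282.

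\bibitem{Ma} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, \emph{Inverse Problems} 17 (2001), 1435--1444.

\bibitem{O} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint, 2026, github.com/openai/math.

\bibitem{PSU} A. Petrosyan, H. Shahgholian, and N. Uraltseva, \emph{Regularity of Free Boundaries in Obstacle-Type Problems}, Amer. Math. Soc., 2012.

\bibitem{SGKM} A. A. Samarskii, V. A. Galaktionov, S. P. Kurdyumov, and A. P. Mikhailov, \emph{Blow-up in Quasilinear Parabolic Equations}, de Gruyter, 1995.

\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987), 153--169.

\bibitem{V} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.

\bibitem{Ve} S. Vessella, Quantitative estimates of unique continuation for parabolic equations, determination of unknown time-varying boundaries and optimal stability estimates, arXiv:0710.2192.

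\end{thebibliography}

\end{document}
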